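# An elementary proof of the barrier criterion for $u_t=|\nabla u|^{q-p}\Delta_p u$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkinen proved that, for all $p,q>1$, a boundary point of a bounded open space-time set is regular for $u_t=|\nabla u|^{q-p}\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ if and only if it has a barrier family. We give a short proof from the definitions, including the comparison principle that it needs. Apart from calculus and compactness, the only tool is Poisson's formula for harmonic functions in a ball.

## 1. Introduction

Let $p,q>1$, let $n\ge1$, and let $\Theta\subset\mathbb R^{n+1}$ be nonempty, bounded and open. We consider viscosity solutions of

$$u_t=|\nabla u|^{q-p}\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big).\tag{1}$$

The definition of a supersolution is recalled in Section 2. A supersolution that is bounded below is always extended to $\partial\Theta$ by its lower limits. This makes it lower semicontinuous on $\overline\Theta$.

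For $f\in C(\partial\Theta)$, let $\mathcal U_f$ be the set of supersolutions $u$ that are bounded below and satisfy $u\ge f$ on $\partial\Theta$. The upper Perron solution is $\overline Hf=\inf_{u\in\mathcal U_f}u$.

A *barrier family* at $\xi_0\in\partial\Theta$ is a sequence of functions $w_j:\Theta\to(0,\infty]$ such that

- **(a)** each $w_j$ is a supersolution;
- **(b)** $w_j(\xi)\to0$ as $\Theta\ni\xi\to\xi_0$, for each $j$;
- **(c)** for each integer $k\ge1$ there is a $j$ with $w_j\ge k$ on $\{\xi\in\partial\Theta:|\xi-\xi_0|\ge1/k\}$.

**Theorem** (Kurkinen [12, Theorem 5.5]). *For $\xi_0\in\partial\Theta$ the following are equivalent.*

- **(i)** *$\xi_0$ is regular, that is, $\lim_{\Theta\ni\xi\to\xi_0}\overline Hf(\xi)=f(\xi_0)$ for every $f\in C(\partial\Theta)$.*
- **(ii)** *$\liminf_{\Theta\ni\xi\to\xi_0}\overline Hf(\xi)=f(\xi_0)$ for every $f\in C(\partial\Theta)$.*
- **(iii)** *There is a barrier family at $\xi_0$.*

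Condition (i) is the usual definition of regularity, and (ii) is the one printed in [12], so we treat both. In [12], condition (b) is also printed with a lower limit. It has to be read as a limit, as in [5], since otherwise the theorem is false (Remark 1).

### Previous work

For $q=p$ the criterion is due to Björn, Björn, Gianazza and Parviainen [5], who built on the Perron method of Kilpeläinen and Lindqvist [11]. For $q=2$ it is due to Banerjee and Garofalo [2], and one barrier suffices. In general one barrier does not suffice: see [4, 12] for $q<2$, and Avelin and Parviainen [1] for $q=p>2$.

The only earlier proof I know for all $p,q>1$ is the one in [12], which follows the scheme of [5]. It rests on two substantial results.

1. *Comparison in arbitrary open sets* [12, Theorem 3.1]. This uses the theorem on sums [6], which in turn uses Jensen's lemma and Alexandrov's theorem.
2. *Perron solutions solve the equation* [12, Theorem 4.2]. This uses comparison and existence in cylinders [7, 13], the Hölder estimates of Imbert, Jin and Silvestre [8], a compactness theorem for solutions, and parabolic modification.

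### What is new

The proof below uses none of these results. It consists of two lemmas and one explicit function.

- **Lemma 1** proves comparison without the theorem on sums. At a contact point with nonzero gradient, we freeze the coefficients and solve one linear Dirichlet problem. Either the solution or its negative gives a test function that yields a contradiction.
- **Lemma 2** replaces all of item 2. A barrier only has to be a supersolution, and the supremum of the *continuous* subsolutions below the boundary data is one. The semicontinuous envelopes and the stability theorem of the usual viscosity Perron method [6, 7] are not needed either.
- The explicit subsolution (6) has a corner along $x=0$. Verifying it therefore never involves the singularity of the equation.

Several ingredients are known. The use of inf-convolution in comparison proofs is from Jensen, Lions and Souganidis [10], and freezing coefficients is familiar from regularity theory. I have not seen the two combined to replace the theorem on sums. Lemma 2 is Ishii's bump argument [9], with a compactness step like that of Bayraktar and Sîrbu [3]. The deduction in Section 5 follows the outline of [5, 12].

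## 2. Definitions

Points are written $\xi=(x,t)$, and $\nabla,\nabla^2$ act on the space variables. Put

$$A(\eta)=|\eta|^{q-2}\Big(I+(p-2)\frac{\eta\otimes\eta}{|\eta|^2}\Big)\quad(\eta\ne0),\qquad A(0)=0,$$

and let $L\varphi=\operatorname{tr}\big(A(\nabla\varphi)\nabla^2\varphi\big)$. Then (1) reads $u_t=L u$. The function $A$ is even, and it is continuous and positive definite away from $0$.

We use the Ohnuma–Sato definition [13], as stated in [12]. A $C^2$ function $\varphi$ is *admissible* at $\xi_1=(x_1,t_1)$ if $\nabla\varphi(\xi_1)\neq0$, or if near $\xi_1$

$$|\varphi(x,t)-\varphi(\xi_1)-\varphi_t(\xi_1)(t-t_1)|\le g(|x-x_1|)+\sigma(t-t_1)\tag{2}$$

for some $g$ and $\sigma$ with the following properties:

- $g\in C^2([0,\infty))$, $g(0)=g'(0)=g''(0)=0$, $g''>0$ on $(0,\infty)$, and $L[g(|x|)]\to0$ as $x\to0$;
- $\sigma\in C^1(\mathbb R)$ is even, $\sigma(0)=\sigma'(0)=0$, and $\sigma>0$ elsewhere.

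Fix $\beta>\max\{2,q/(q-1)\}$. Then $g(r)=cr^\beta$ is allowed for every $c>0$, because $L(c|x|^\beta)$ is a multiple of $|x|^{(\beta-1)(q-1)-1}$.

A *supersolution* is a lower semicontinuous $u:\Theta\to(-\infty,\infty]$, finite on a dense set, such that $\varphi_t\ge L\varphi$ at every point where an admissible $\varphi$ touches $u$ from below. A function $v$ is a *subsolution* if $-v$ is a supersolution. The test for a subsolution is thus $\varphi_t\le L\varphi$ for admissible $\varphi$ touching from above.

Touching is understood locally. It does not matter below whether it is required to be strict: subtracting $|x-x_1|^\beta+(t-t_1)^2$ from the test functions we construct keeps them admissible and changes neither $\varphi_t(\xi_1)$ nor $L\varphi(\xi_1)$.

Two facts follow at once from the definitions.

**(F1)** Being a subsolution is a local property. It is preserved by adding constants and by taking finite maxima, since a function touching a maximum from above touches one of its members.

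**(F2)** Let $\phi$ be $C^1$ near $\xi_1$ and $C^2$ in $x$. If $\phi_t\le L\phi$ at $\xi_1$, then $\phi$ passes the subsolution test at $\xi_1$. Indeed, a function touching $\phi$ from above has the same first derivatives and at least as large a spatial Hessian, and $A\ge0$.

## 3. Comparison

**Lemma 1.** *Let $u_1,u_2$ be supersolutions that are bounded below. If $u_1+u_2\ge0$ on $\partial\Theta$, then $u_1+u_2\ge0$ in $\Theta$.*

*Proof.* Suppose not. Translate time so that $t>0$ on $\overline\Theta$. For small $\gamma>0$, the functions $U_i=u_i+\gamma t$ satisfy

$$U_1+U_2\ge0\ \text{ on }\partial\Theta,\qquad m:=\min_{\overline\Theta}\,(U_1+U_2)<0.$$

**Step 1: a contact point.** For $N\ge1$ put $\rho(x,t)=N(|x|^\beta+t^2)$ and

$$h_i(\xi)=\min_{\zeta\in\overline\Theta}\,\{U_i(\zeta)+\rho(\xi-\zeta)\},\qquad \xi\in\mathbb R^{n+1}.$$

The $h_i$ are continuous, tend to $+\infty$ at infinity, and satisfy $h_i\le U_i$ on $\overline\Theta$. Hence $h_1+h_2$ attains its minimum, which is at most $m$, at some point $\hat\xi=(\hat x,\hat t)$. Let $\zeta_i$ be a minimizer in the definition of $h_i(\hat\xi)$.

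Since the $U_i$ are bounded below, $\rho(\hat\xi-\zeta_i)$ is bounded independently of $N$. So along a sequence $N\to\infty$, the points $\zeta_1$ and $\zeta_2$ have a common limit. By lower semicontinuity, $U_1+U_2\le m$ at this limit, which therefore lies in $\Theta$. Fix $N$ such that $\zeta_1,\zeta_2\in\Theta$.

The function $\sum_i\big(U_i(\zeta_i)+\rho(\,\cdot-\zeta_i)\big)$ lies above $h_1+h_2$ and equals it at $\hat\xi$, so it too is minimal at $\hat\xi$. Since $\rho$ is even and strictly convex,

$$\hat\xi=\tfrac12(\zeta_1+\zeta_2).$$

This holds for every choice of the two minimizers, so each of them is unique. By compactness and lower semicontinuity,

$$\text{minimizers for }h_i(\xi)\text{ tend to }\zeta_i\text{ as }\xi\to\hat\xi.\tag{3}$$

Put $\eta_i=\nabla\rho(\hat\xi-\zeta_i)$ and $a_i=\rho_t(\hat\xi-\zeta_i)$. Then $\eta_2=-\eta_1$ and $a_2=-a_1$.

**Step 2: the gradient is not zero.** The function

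$$(y,s)\mapsto h_i(\hat\xi)-\rho(\hat x-y,\hat t-s)-\gamma s$$

touches $u_i$ from below at $\zeta_i$, with time derivative $a_i-\gamma$. If $\eta_1=0$, then both $\zeta_i$ have space coordinate $\hat x$. Both test functions are then admissible, with $g(r)=Nr^\beta$ and $\sigma(t)=Nt^2$. This gives $a_1,a_2\ge\gamma$, contradicting $a_2=-a_1$.

Thus $\eta_1\ne0$, and $A_0:=A(\eta_1)=A(\eta_2)$ is positive definite.

**Step 3: a linear problem.** The continuous functions $v_i(x)=h_i(x,\hat t)-h_i(\hat\xi)$ satisfy $v_1+v_2\ge0$ and $v_i(\hat x)=0$. For $r>0$, let $E$ be the ellipsoid $\hat x+A_0^{1/2}B_r(0)\subset\mathbb R^n$. Let $\phi_1\in C^\infty(E)\cap C(\overline E)$ solve

$$\operatorname{tr}(A_0\nabla^2\phi_1)=a_1\ \text{ in }E,\qquad \phi_1=v_1\ \text{ on }\partial E.$$

In the variable $\omega=A_0^{-1/2}(x-\hat x)$, this is the Poisson integral of the boundary values plus $a_1(|\omega|^2-r^2)/(2n)$. Put $\phi_2=-\phi_1$. For both indices,

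$$\operatorname{tr}(A_0\nabla^2\phi_i)=a_i\ \text{ in }E,\qquad \phi_i\le v_i\ \text{ on }\partial E.\tag{4}$$

For at least one index, $\phi_i(\hat x)\ge0=v_i(\hat x)$. For that $i$, the minimum of $v_i-\phi_i$ over $\overline E$ is attained at an interior point $z$.

**Step 4: the contradiction.** Let $r\to0$ along a sequence on which this index $i$ is constant. Let $(y,s)$ be a minimizer for $h_i(z,\hat t)$. Then $z\to\hat x$, and $(y,s)\to\zeta_i\in\Theta$ by (3). By construction,

$$(z',y',s')\mapsto u_i(y',s')+\gamma s'+\rho(z'-y',\hat t-s')-\phi_i(z')\tag{5}$$

has a local minimum at $(z,y,s)$.

First vary $z'$ alone. With $C$ independent of $r$, this gives

$$\eta:=\nabla\phi_i(z)=\nabla\rho(z-y,\hat t-s)\to\eta_i,\qquad X:=\nabla^2\phi_i(z)\le\nabla^2\rho(z-y,\hat t-s)\le CI.$$

The matrices $X$ stay bounded. Indeed, $CI-X\ge0$, the matrix $A_0$ is positive definite, and $\operatorname{tr}\big(A_0(CI-X)\big)=C\operatorname{tr}A_0-a_i$ by (4).

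Next vary $(y',s')$ in (5), keeping $z'-y'=z-y$. Up to an additive constant,

$$(y',s')\mapsto\phi_i(y'+z-y)-N(\hat t-s')^2-\gamma s'$$

touches $u_i$ from below at $(y,s)$. For small $r$ its gradient $\eta$ is nonzero, so it is admissible. Hence

$$2N(\hat t-s)-\gamma\ \ge\ \operatorname{tr}\big(A(\eta)X\big)=a_i+\operatorname{tr}\big((A(\eta)-A_0)X\big).$$

As $r\to0$, the left side tends to $a_i-\gamma$ and the right side tends to $a_i$. This contradicts $\gamma>0$. ∎

## 4. The supremum of the continuous subsolutions

For $f\in C(\partial\Theta)$ let $\mathcal S_f=\{v\in C(\Theta):-v\in\mathcal U_{-f}\}$. These are the continuous subsolutions that are bounded above and have upper limits at most $f$ on $\partial\Theta$. The class contains the constant $\min f$ and is closed under finite maxima.

**Lemma 2.** *The function $w=\sup_{v\in\mathcal S_f}v$ is a bounded supersolution.*

*Proof.* Lemma 1, applied to $-v$ and the constant $\max f$, gives $v\le\max f$ for all $v\in\mathcal S_f$. So $w$ is bounded. As a supremum of continuous functions, it is lower semicontinuous.

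Suppose that an admissible $\varphi$ touches $w$ from below at $\xi_1=(x_1,t_1)$ and that $\varphi_t<L\varphi$ there. If $\nabla\varphi(\xi_1)\ne0$, put $\phi(\xi)=\varphi(\xi)-|\xi-\xi_1|^4$. Otherwise take $g$ and $\sigma$ from (2) and put

$$\phi(x,t)=\varphi(\xi_1)+\varphi_t(\xi_1)(t-t_1)-2g(|x-x_1|)-2\sigma(t-t_1).$$

In both cases $\phi(\xi_1)=w(\xi_1)$, and $\phi<\varphi\le w$ in a punctured neighbourhood of $\xi_1$. Also, $\phi_t-L\phi$ is negative at $\xi_1$ and continuous there. In the second case the continuity holds because $L\phi=-2^{q-1}L[g(|x-x_1|)]\to0$.

By (F2), $\phi$ is a subsolution in a small ball $B\Subset\Theta$ centred at $\xi_1$. We take $B$ so small that $w>\phi$ on $\partial B$. By lower semicontinuity, $w>\phi+\delta$ on $\partial B$ for some $\delta>0$.

The open sets $\{v>\phi+\delta\}$, $v\in\mathcal S_f$, cover the compact set $\partial B$. Taking a finite maximum, we obtain a single $v\in\mathcal S_f$ with $v>\phi+\delta$ on $\partial B$. Define

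$$\tilde v=\max\{v,\phi+\delta\}\ \text{ in }B,\qquad \tilde v=v\ \text{ in }\Theta\setminus B.$$

Then $\tilde v=v$ near $\partial B$, so $\tilde v\in\mathcal S_f$ by (F1). But $\tilde v(\xi_1)\ge w(\xi_1)+\delta$, which contradicts the definition of $w$. ∎

## 5. Proof of the theorem

We may assume that $\xi_0=0$. The implication (i) ⇒ (ii) is trivial.

**(ii) ⇒ (iii).** For $j=1,2,\dots$ put

$$\psi_j(x,t)=j\big(e^{|x|}-1\big)+(p-1)j^{q-1}|t|.\tag{6}$$

Where $x=0$ or $t=0$, this function has a convex corner, so no $C^2$ function touches it from above. Elsewhere,

$$L\psi_j=\big(je^{|x|}\big)^{q-1}\Big(p-1+\frac{n-1}{|x|}\Big)\ge(p-1)j^{q-1}\ge\partial_t\psi_j.$$

By (F2), $\psi_j$ is a subsolution, and hence $\psi_j\in\mathcal S_{\psi_j}$.

Let $w_j=\sup_{v\in\mathcal S_{\psi_j}}v$. Lemma 2 gives (a). With $m_j=\min\{j,(p-1)j^{q-1}\}$, the definitions give

$$m_j|\xi|\ \le\ \psi_j(\xi)\ \le\ w_j(\xi)\ \le\ -\overline H(-\psi_j)(\xi),\qquad \xi\in\Theta.\tag{7}$$

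The lower bound shows that $w_j>0$. It also gives (c): since $m_j\to\infty$, we can choose $j$ with $m_j\ge k^2$. The upper bound and (ii) give

$$\limsup_{\Theta\ni\xi\to0}w_j(\xi)\le-\liminf_{\Theta\ni\xi\to0}\overline H(-\psi_j)(\xi)=\psi_j(0)=0,$$

which proves (b).

**(iii) ⇒ (i).** Let $f\in C(\partial\Theta)$ and $\varepsilon>0$. After subtracting a constant, we may assume that $f(0)=0$. Choose $k$ so large that $|f|\le k$ on $\partial\Theta$ and $|f(\xi)|\le\varepsilon$ when $|\xi|<1/k$. Take $j$ from (c).

The supersolution $W=w_j+\varepsilon$ satisfies $W\ge|f|$ on $\partial\Theta$. Thus $W\in\mathcal U_f$, and $\overline Hf\le W$. For every $u\in\mathcal U_f$ we have $u+W\ge0$ on $\partial\Theta$, so $u\ge-W$ in $\Theta$ by Lemma 1. Therefore

$$|\overline Hf|\le w_j+\varepsilon\quad\text{in }\Theta.$$

By (b), $\limsup_{\Theta\ni\xi\to0}|\overline Hf(\xi)|\le\varepsilon$. Since $\varepsilon$ was arbitrary, (i) follows. ∎

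## 6. Remarks

**Remark 1 (the limit in (b) cannot be weakened to a lower limit).** Let $\xi_0=0$ and $\Theta=\Theta_-\cup\Theta_+$, where $\Theta_-=B_1(0)\times(-1,0)$ and $\Theta_+=B_1(0)\times(0,1)$. Put $w_j=j$ on $\Theta_-$ and $w_j=j(|x|^\beta+C_jt)$ on $\Theta_+$. For large $C_j\ge1$ these are positive supersolutions, by (F2). They satisfy (c) and have lower limit $0$ at the origin.

Now let $f(\xi)=\max\{1-|\xi|,0\}$. For every $\varepsilon>0$, the function equal to $\varepsilon/|t|$ on $\Theta_-$ and to $1$ on $\Theta_+$ belongs to $\mathcal U_f$. Hence $\overline Hf\le0$ on $\Theta_-$, whereas $f(0)=1$. So both (i) and (ii) fail.

**Remark 2 (scope).** By (7), our barriers satisfy the interior lower bound [12, Definition 5.3(e)]. This is the property used in [12] to show that regularity is local and passes to subsets. We do not reprove the separate statements that Perron solutions solve (1) and that barriers can be chosen continuous [12, Theorem 4.2 and Proposition 5.6]. Neither is part of the criterion.

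**Remark 3 (anisotropic equations).** The proof applies to $u_t=\operatorname{tr}(A(\nabla u)\nabla^2u)$ for any symmetric matrix function $A$ on $\mathbb R^n\setminus\{0\}$ that is even, continuous, positive definite and positively homogeneous of degree $q-2>-1$. The definitions are those of Section 2, and $L(c|x|^\beta)\to0$ as $x\to0$ by homogeneity. In (6) and in $m_j$, replace $p-1$ by $\lambda=\min_{|\theta|=1}\theta\cdot A(\theta)\theta$. For $\theta=x/|x|$ we have $\nabla^2\psi_j\ge je^{|x|}\,\theta\otimes\theta$, and so $L\psi_j\ge\lambda j^{q-1}$. Nothing else changes.
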